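\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\ZZ{\mathbb Z}
\def\cO{{\mathcal O}}
\def\fa{{\mathfrak a}}
\def\fsl{{\mathfrak{sl}}}
\def\fgl{{\mathfrak{gl}}}
\def\a{\alpha}
\def\b{\beta}
\def\om{\omega}
\def\Om{\Omega}
\def\ot{\otimes}
\def\trace{{\rm trace}\,}

\newcommand\proof{{\noindent {\em Proof}.}\hspace{2mm}}
\newcommand\qed{{\hfill $\Box$}}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{Cyclic vectors and the variety of reductions for $\fgl_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Iliev and Manivel that the variety of
reductions for $\fgl_4$ is a rational Fano variety of dimension $12$, with
Picard number one, index $3$ and canonical singularities. The proof needs no
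classification of orbits and no Betti numbers. It also shows that this variety
is locally factorial and terminal.
\end{abstract}

\section{Introduction}

This paper returns to \cite{im}, where Iliev and Manivel studied the closure
$Red(n)$ of the set of Cartan subalgebras in the Grassmannian $G(n-1,\fsl_n)$,
under the name of {\it variety of reductions}. Their main theorem concerns the
first singular case: $Red(4)$ is a rational Fano variety of dimension $12$, its
singularities are canonical, its Picard number is one and its index is three.

Their proof sorts the three-dimensional abelian subalgebras of $\fsl_4$ into
fourteen orbits and works out the degenerations between them. The tangent cones
along the two singular orbits then lead to a resolution, on which a maximal
torus has $193$ fixed points. The tangent weights at these points give the Betti
numbers of the resolution, from which the Picard number of $Red(4)$ is
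extracted. The canonical class is found separately, up to two-torsion, from
first order deformations along the boundary divisor. Le Barbier Gr\"unewald
\cite{lb} later extended the general theory to symmetric pairs and computed the
anticanonical degree of a general line. He points out that the obstacle to
determining the Picard group is the possible existence of unexpected boundary
divisors. We know of no second proof of the whole theorem.

Our approach is to work on the open set $\Om$ of algebras for which a given
vector is {\it cyclic}. In the first part of the paper we identify it, for any
$n$, with the variety of commutative algebra structures on $\CC^n$ with a given
unit. We also list the points fixed by a Borel subgroup.

For $n=4$ there are only three such points, and $\Om$ is the product of $\CC^3$
with the cone over $G(2,6)$. This chart and its transpose contain two of the
three points, and the third one is smooth. That settles all local questions. The
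two global ones come down to counting degrees on the cone. An unexpected
boundary divisor would give an invariant of $SL_3$ dividing a quadric, whereas
the invariants have degree divisible by three. So the complement of $\Om$ is an
irreducible hyperplane section, and it generates the class group. The index is
then the ratio $36/12$ of two weights of a one-parameter subgroup.

The local ingredients have a history. The chart $\Om$ is also the space of
non-planar subschemes of length four in $\CC^3$. Its relation with $G(2,6)$ goes
back to Katz \cite{katz}; see also Hahn and Miranda \cite{hm} for quadruple
covers. The product decomposition is proved by Dimca and Szendr\H{o}i \cite{ds},
and by Hauenstein, Manivel and Szendr\H{o}i \cite[\S\S 2.1, 2.3]{hms}, whose
arguments we adapt. In \cite[\S\S 2.5, 3.5]{im} the same equations and the same
pencils of conics are used to find a tangent cone, and the tangent space count
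of our Lemma \ref{smooth} is indicated. The use of Borel-fixed abelian
subalgebras goes back to Kostant \cite{kos}. Our contribution is to deduce the
global geometry of $Red(4)$ from this one chart. We prove all these ingredients
below, and quote only textbook results. The list of orbits and the ranks of the
other Chow groups, which \cite{im} obtains along the way, are neither used nor
recovered.

\section{Reductions for $\fgl_n$}

\subsection{Abelian algebras and closed orbits}

Let $V=\CC^n$, $n\ge 3$, with basis $e_1,\ldots,e_n$, and let $E_{ij}$ be the
elementary matrices. We denote by $Ab(n)\subset G(n-1,\fsl_n)$ the variety of
abelian subalgebras, with its reduced structure, and by $\cO(1)$ the Pl\"ucker
line bundle. Adding the identity $I$, we view a point of $Ab(n)$ as an
$n$-dimensional space $A\subset\fgl_n$ of commuting matrices that contains $I$.

The group $G=SL_n$ acts by conjugation, with the same orbits as $GL_n$. The
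orbit $Red(n)^0$ of the diagonal algebra has dimension $n(n-1)$, and is open in
its closure $Red(n)\subset Ab(n)$. Transposition with respect to the
antidiagonal,
$$\tau(E_{ij})=E_{n+1-j,\,n+1-i},$$
preserves $Ab(n)$ and $Red(n)$, and maps orbits to orbits.

\begin{lemm}\label{borel}
Every non-empty closed $G$-stable subset of $Ab(n)$ contains an algebra spanned
by $I$ and $n-1$ matrices $E_{ij}$, $i<j$, whose positions form a Young diagram
in the upper right corner.
\end{lemm}

\proof By Borel's fixed point theorem, the subset contains a point $A$ fixed by
the upper triangular group. Being stable under the diagonal torus,
$\fa=A\cap\fsl_n$ is spanned by diagonal matrices and some of the $E_{ij}$. If
$h\in\fa$ is diagonal and non-zero, then $[h,E_{ij}]$ is a non-zero multiple of
$E_{ij}$ for some $i<j$. Thus $E_{ij}\in\fa$, against commutativity. So there is
no such $h$. There is no $E_{ji}$ with $i<j$ in $\fa$ either, since
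$[E_{ij},E_{ji}]$ is diagonal and non-zero. Finally, if $E_{ij}\in\fa$, then
$\fa$ contains $E_{kj}=[E_{ki},E_{ij}]$ for $k<i$, and $E_{il}=[E_{ij},E_{jl}]$
for $l>j$. \qed

\subsection{Cyclic vectors}

Put $e=e_n$ and $U=\langle e_1,\ldots,e_{n-1}\rangle$, and let $GL(U)$ act on
$V$ by fixing $e$. The determinant of the last columns,
$$s(X_1\wedge\cdots\wedge X_n)=\det(X_1e,\ldots,X_ne),$$
is a section of $\cO(1)$. Its transform $s'=\tau^*s$ is, up to sign, the
determinant of the first rows. Let $\Om$ and $\Om'=\tau(\Om)$ be the open
subsets of $Ab(n)$ where $s\ne 0$ and $s'\ne 0$, respectively.

An algebra $A$ is in $\Om$ when $Ae=V$. For each $x\in V$ there is then a unique
$L_x\in A$ such that $L_xe=x$, and we define a product on $V$ by
$$xy=L_xy=L_xL_ye.$$
It is commutative with unit $e$, and it is associative because $x(yz)=y(xz)$.
Conversely, the multiplication operators of any such product form a point of
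$\Om$. Conjugating $A$ by an automorphism of $V$ that fixes $e$ amounts to
transporting the product. For $u,v\in U$ we write
$$uv=\a(u,v)e+\b(u,v),\qquad \a\in S^2U^*,\quad \b\in S^2U^*\ot U,$$
and we denote by $\b(u)$ the endomorphism $\b(u,\cdot)$ of $U$. The component in
$U$ of the identity $u(vw)=v(uw)$ reads
\begin{equation}\label{assoc}
[\b(u),\b(v)]w=\a(u,w)v-\a(v,w)u.
\end{equation}

Let $W$ be the space of those $\b\in S^2U^*\ot U$ for which every $\b(u)$ is
traceless. We identify $\mu\in U^*$ with the tensor
$\b_\mu(u,v)=\mu(u)v+\mu(v)u$. Since $\trace\b_\mu(u)=n\mu(u)$, we have
$S^2U^*\ot U=U^*\oplus W$.

\begin{prop}\label{chart}
The map $A\mapsto\b$ is a $GL(U)$-equivariant closed embedding of $\Om$ in
$S^2U^*\ot U$. Its image is $U^*\times\Om_0$, for a cone $\Om_0\subset W$.
Translations by $U^*$ are induced by elements of $G$.
\end{prop}

\proof The coefficients of $\a$ and $\b$ are the entries in the first $n-1$
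columns of $L_{e_1},\ldots,L_{e_{n-1}}$. These are the usual coordinates on the
affine chart $s\ne 0$ of the Grassmannian, in which $\Om$ is closed. Taking for
$u,v$ distinct basis vectors in (\ref{assoc}) expresses $\a$ as a polynomial in
$\b$. So $A\mapsto\b$ is a closed embedding. It is equivariant, and since the
homothety of ratio $t$ in $GL(U)$ multiplies $\b$ by $t^{-1}$, the image is a
cone. Lastly, the element of $G$ that fixes $e$ and maps $u$ to $u-\mu(u)e$
changes $\b$ into $\b+\b_\mu$. \qed

\section{Reductions for $\fgl_4$}

From now on $n=4$. Let $C\subset\Lambda^2\CC^6$ be the affine cone over
$G(2,6)$, a rational variety of dimension $9$, singular exactly at its vertex.
We use three classical facts: the ideal of $C$ is generated by the Pl\"ucker
quadrics, its coordinate ring is a unique factorization domain (for both, see
\cite[Chapter 9]{fulton}), and the canonical bundle of $G(2,6)$ is $\cO(-6)$.
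Our goal is the following statement, which contains the main theorem of
\cite{im}.

\begin{theo}\label{main}
The variety $Red(4)$ is equal to $Ab(4)$. It is rational of dimension $12$,
normal and locally factorial, with terminal (hence canonical) singularities.
Moreover
$${\rm Pic}\,Red(4)=\ZZ\,\cO(1)\qquad\mbox{and}\qquad K_{Red(4)}=\cO(-3),$$
so that $Red(4)$ is a Fano variety of Picard number one and index $3$.
\end{theo}

The proof takes up the four sections below. There are three Young diagrams with
three boxes, so the algebras of Lemma \ref{borel} are
$$A_0=\langle I,E_{13},E_{14},E_{24}\rangle,\quad
A_1=\langle I,E_{14},E_{24},E_{34}\rangle,\quad
A_2=\langle I,E_{12},E_{13},E_{14}\rangle.$$
The involution $\tau$ fixes $A_0$ and exchanges the other two, and $A_1$ is the
point $\b=0$ of $\Om$. We join $A_0$ to $A_1$ by the line
$$\ell=\big\{\langle I,E_{14},E_{24},aE_{13}+bE_{34}\rangle,\;
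[a:b]\in\PP^1\big\}\subset Ab(4).$$
Computing with the displayed basis, we find
\begin{equation}\label{line}
s|_\ell=\pm b,\qquad s'|_\ell=0.
\end{equation}

\subsection{Pencils of conics}

\begin{prop}\label{cone}
The cone $\Om_0$ is linearly isomorphic to $C$. The open sets
$\Om\simeq\Om'\simeq\CC^3\times C$ are contained in $Red(4)$.
\end{prop}

\proof Let $x,y,z$ be the coordinates on $U$. Regard $\b$ as the quadratic
vector field $u\mapsto\b(u,u)$, whose divergence is $2\,\trace\b(u)$. Then $W$
is the $15$-dimensional space of divergence-free quadratic fields, and the cross
product of gradients defines a non-zero $SL(U)$-equivariant map
$$\Lambda^2(S^2U^*)\longrightarrow W,\qquad
q\wedge q'\mapsto\nabla q\times\nabla q'.$$
Its source is the irreducible module $S_{3,1}U^*$, also of dimension $15$, so it
is an isomorphism. We use it to view the cone $C$ over $G(2,S^2U^*)$ as a
subvariety of $W$.

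Now make $V$ the group algebra of the Klein group $\{e,e_1,e_2,e_3\}$. The
multiplication operators are simultaneously diagonalizable, so we get a point of
$Red(4)^0$. Its tensor $\b_0$ is the field
$$2(yz,zx,xy)=\tfrac12\,\nabla(x^2-y^2)\times\nabla(y^2-z^2).$$
This corresponds to the pencil of conics through the four points
$[\pm1:\pm1:1]$. A general pencil consists of the conics through four points in
general position, and $SL(U)$ is transitive on such quadruples. Hence
$GL(U)\b_0$ is dense in $C$, and
$$C\subset\Om_0\cap Red(4).$$

For the reverse inclusion, consider the quadrics on $W$ given by
$$Q_{u,v,w}(\b)=\det\big(u,v,[\b(u),\b(v)]w\big),\qquad u,v,w\in U.$$
By (\ref{assoc}) they vanish on $\Om_0$, hence on $C$. They are not all zero: if
$\b(e_1,e_1)=e_2$, $\b(e_2,e_2)=e_3$ and the other $\b(e_i,e_j)$ vanish, then
$\b\in W$ and $Q_{e_1,e_2,e_1}(\b)=-1$. So they span a non-zero
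$SL(U)$-submodule of the space of Pl\"ucker quadrics. That space is
$\Lambda^4(S^2U)\simeq\Lambda^2(S^2U^*)$, which is irreducible. Thus all the
Pl\"ucker quadrics vanish on $\Om_0$, and $\Om_0=C$. Proposition \ref{chart}
now gives $\Om\subset Red(4)$, and we apply $\tau$ for $\Om'$. \qed

\medskip
In particular $Red(4)$ is rational. Note also that $\CC[\Om]$, graded by the
degree in $\b$, is a unique factorization domain whose only units are the
non-zero constants.

\subsection{The singular locus}

\begin{lemm}\label{smooth}
The algebra $A_0$ belongs to $Red(4)$ and is a smooth point of $Ab(4)$.
\end{lemm}

\proof By (\ref{line}), $\ell-\{A_0\}\subset\Om$, so that $\ell\subset Red(4)$.
It is therefore enough to bound the dimension of the tangent space to $Ab(4)$ at
$A_0$ by $12$. The nearby points of the Grassmannian can be written uniquely as
$$\langle I,\;E_{13}+X,\;E_{24}+Y,\;E_{14}+Z\rangle,$$
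where $X,Y,Z$ have zero entries in positions $11$, $13$, $14$, $24$. The linear
parts of the commutation relations are
$$[E_{13},Z]=[E_{14},X],\qquad [E_{24},Z]=[E_{14},Y],\qquad
[E_{13},Y]=[E_{24},X].$$
Since $[E_{ij},M]_{kl}=\delta_{ki}M_{jl}-M_{ki}\delta_{jl}$, they imply,
respectively,
$$\begin{array}{llll}
X_{i1}=Z_{i1}=0\;\;(i>1), & Z_{32}=X_{42}, & Z_{33}=X_{43}, & Z_{34}=X_{44};\\[1mm]
Y_{4j}=Z_{4j}=0\;\;(j<4), & Z_{32}=Y_{31}, & Z_{12}=-Y_{44}, & Z_{22}=Z_{44}+Y_{21};\\[1mm]
Y_{3j}=X_{32}=X_{42}=0\;\;(j<4), & Y_{21}=-X_{43}, & Y_{34}=-X_{12}, & X_{22}=X_{44}.
\end{array}$$
So $X,Y,Z$ are determined by the twelve entries $X_{12}$, $X_{23}$, $X_{33}$,
$X_{34}$, $X_{43}$, $X_{44}$, $Y_{12}$, $Y_{22}$, $Y_{23}$, $Y_{44}$, $Z_{23}$,
$Z_{44}$. \qed

\begin{prop}\label{local}
We have $Ab(4)=Red(4)$. This variety is covered by its smooth locus and the
$G$-translates of $\Om$ and $\Om'$. In particular it is normal and locally
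factorial.
\end{prop}

\proof An irreducible component of $Ab(4)$ is closed and $G$-stable, so it
contains one of $A_0,A_1,A_2$ by Lemma \ref{borel}. By Proposition \ref{cone}
and Lemma \ref{smooth}, the only component through any of these points is
$Red(4)$. Similarly, the singular points that lie in no translate of $\Om$ or
$\Om'$ form a closed $G$-stable set which avoids $A_0,A_1,A_2$. This set must be
empty. \qed

\medskip\noindent {\it Remark}. The singular locus of $\Om$ is
$U^*\times\{0\}$, which consists of conjugates of $A_1$. So we recover the fact
that $Red(4)$ is singular exactly along the two orbits
$GA_1\simeq\check\PP^3$ and $GA_2\simeq\PP^3$.

\subsection{The Picard group}

\begin{prop}\label{prime}
The hyperplane section $H=\{s'=0\}$ of $Red(4)$ is a reduced and irreducible
divisor.
\end{prop}

\proof By (\ref{line}), the restriction of $s'$ to the line $\tau(\ell)$ has a
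simple zero at $A_0$. Since $Red(4)$ is smooth at $A_0$, so is the scheme $H$.
Hence a single component of $H$ passes through $A_0$, and it has multiplicity
one. As $\ell\subset H$, this component contains $\ell$, and with it $A_1$.

The conjugate of the diagonal algebra by $g\in GL_4$ lies in $H$ exactly when
the first row of $g$ has a zero entry. Permuting the columns of $g$, we see that
$H\cap Red(4)^0$ is the image of the irreducible variety $\{g_{11}=0\}$. So
exactly one component of $H$ meets $Red(4)^0$.

Suppose that $H$ has another component $D$. Being a divisor, $D$ is a component
of $Red(4)-Red(4)^0$, hence is $G$-stable. Since $A_2\notin H$, Lemma
\ref{borel} shows that $D$ contains $A_0$ or $A_1$. By the first paragraph it
contains $A_1$ in both cases. Thus $D$ meets $\Om$, where its ideal is generated
by a non-constant function $f\in\CC[\Om]$, unique up to scalar. The line $\CC f$
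is stable under $GL(U)$, so $f$ is homogeneous and $SL(U)$-invariant. But
$SL(U)$ contains the cube roots of unity, and therefore {\it the degree of $f$
is a positive multiple of three}.

On the other hand, let $b_{ij}$ be the coefficient of $e_1$ in $\b(e_i,e_j)$.
The first rows of $L_{e_1},L_{e_2},L_{e_3},I$ give the equation of $H$ on $\Om$:
$$\det\begin{pmatrix} b_{11}&b_{12}&b_{13}&1\\ b_{12}&b_{22}&b_{23}&0\\
b_{13}&b_{23}&b_{33}&0\\ 1&0&0&0\end{pmatrix}=b_{23}^2-b_{22}b_{33}.$$
This function has degree two, and it is not zero, since it equals $1$ at $\b_0$.
So $f$ cannot divide it, which contradicts $D\subset H$. \qed

\begin{coro}\label{pic}
The class group and the Picard group of $Red(4)$ are both freely generated by
$\cO(1)$.
\end{coro}

\proof The complement $\Om'$ of the prime divisor $H$ has trivial class group.
So the class group of $Red(4)$ is generated by $H$. This is the class of the
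ample line bundle $\cO(1)$, which has infinite order. \qed

\subsection{The canonical sheaf}

\begin{lemm}\label{volume}
The singularities of $\Om$ are terminal. Its canonical sheaf is generated by a
form $\om$ which is homogeneous of degree $9$ in $\b$.
\end{lemm}

\proof Since $\CC[C]$ is factorial, $K_C$ has a generator $\om_C$. It is unique
up to scalar, hence homogeneous. The blow-up of the vertex is a resolution of
$C$ by the total space of $\cO_{G(2,6)}(-1)$, whose exceptional divisor $E$ is
the zero section. If $\om_C$ has order $m$ along $E$, adjunction gives
$$\cO_E(-6)=K_E=\cO_E((m+1)E)=\cO_E(-m-1).$$
So the discrepancy is $m=5>0$, and $C$ and $\CC^3\times C$ are terminal. If $r$
is a linear coordinate on the fibers and $\eta$ a local volume form on $G(2,6)$,
then near $E$ the form $\om_C$ is a unit times $r^5dr\wedge\eta$. Its degree is
therefore $6$. We take for $\om$ its product with a constant volume form on
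$U^*$, which has degree $3$. \qed

\medskip
By Proposition \ref{local}, $Red(4)$ has terminal singularities. The next
statement completes the proof of Theorem \ref{main}.

\begin{prop}
The canonical sheaf of $Red(4)$ is $\cO(-3)$.
\end{prop}

\proof By Corollary \ref{pic}, it is $\cO(-k)$ for some integer $k$. A nowhere
vanishing section of $K_{Red(4)}\ot\cO(k)$ is unique up to scalar, so it is
invariant under $G=SL_4$, which has no non-trivial character. Since the units of
$\CC[\Om]$ are constant, its restriction to $\Om$ is a constant multiple of
$\om\ot s^k$.

Let $g={\rm diag}(t,t,t,t^{-3})\in G$. It acts on $\Om$ as the homothety of
ratio $t^4$ in $GL(U)$, that is, by $\b\mapsto t^{-4}\b$. Hence
$g^*\om=t^{-36}\om$ by Lemma \ref{volume}. Moreover $g^{-1}e=t^3e$, so that
$$\det(gX_1g^{-1}e,\ldots,gX_4g^{-1}e)=t^{12}\det(X_1e,\ldots,X_4e),$$
which means that $g^*s=t^{12}s$. The invariance of $\om\ot s^k$ forces $12k=36$,
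and $k=3$. \qed

\end{document}
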